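\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\I}{\mathrm i}
\newcommand{\g}{\mathfrak g}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\bh}{\mathbf h}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Area}{\operatorname{Area}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{dt}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[A generalisation of Rivin's theorem]{A higher genus generalisation of Rivin's theorem on ideal polyhedra}
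\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Rivin, a cusped hyperbolic metric on a punctured sphere is induced on exactly one convex ideal polyhedron. In higher genus the polyhedron becomes the convex hull of finitely many points at infinity in the hyperbolic end of a complex projective structure, and one can prescribe both the metric $h$ and the conformal structure $X$ at infinity. Lam and Lutz recently solved this problem for tori.

We solve it in every genus $g\geq 2$. Every pair $(X,h)$ is realised, and it determines the projective structure. It also determines the convex surface, unless this surface contains an annulus bounded by two copies of a closed geodesic of the end. An example shows that this exception is needed. In particular, the ideal polyhedral surfaces with a given metric embed as an open subset in Teichm\"uller space.

The main step is to project a null holomorphic curve along a different real form of $\mathrm{sl}(2,\C)$ over each face.
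\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed, connected, oriented surface of genus $g$, and $V\subset S$ a set of $n$ points. A \emph{cusped metric} is a complete hyperbolic metric of finite area on $S\setminus V$. All structures are taken up to isotopy.

The model for our results is Rivin's version of Alexandrov's theorem \cite{Ri}:

\begin{thm}\label{Rivin}
Let $g=0$, $n\geq3$. Every cusped metric is induced on the boundary of the convex hull in $\HH^3$ of $n$ points of $\CP$, a flat hull being counted with two sides. These points are unique up to M\"obius transformations.
\end{thm}

From now on $g\geq2$. The Riemann sphere is then replaced by a complex projective structure $P$ on $S$, which bounds a hyperbolic end. A set $D\subset P$ of $n$ points has a convex hull in this end. The boundary component of the hull which faces $P\setminus D$ is called the \emph{dome} of $(P,D)$, and it carries a cusped metric (see section \ref{prelim}). For Fuchsian structures one has the following result of Schlenker and Fillastre \cite{Sch01}, \cite{Fi}, with a variational proof by Prosanov \cite{Pr}:

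\begin{thm}\label{Fuchs}
Let $n\geq1$. Every cusped metric is the metric of the dome of a unique pair $(P,D)$ with $P$ Fuchsian. This dome is an ideal polyhedral surface.
\end{thm}

For arbitrary projective structures, but without vertices, Dumas and Wolf \cite[Theorem 1.1]{DW} proved:

\begin{thm}\label{DW}
Let $n=0$. For every conformal structure $X$ and every hyperbolic metric $h$ on $S$ there is a unique projective structure on $X$ whose dome has metric $h$.
\end{thm}

Call $(P,D)$ a \emph{realisation} of $(X,h)$ if $X$ is the conformal structure of $P$ and $h$ is the metric of the dome. The two theorems lead to the problem:
\begin{center}
\emph{Does every pair $(X,h)$ have a realisation, and is it unique?}
\end{center}
This is the ideal polyhedral case of a Weyl problem raised by Schlenker \cite{Sch20}. Its smooth version goes back to Labourie \cite{Lab}; see also \cite{Sch26}. Prescribing the dihedral angles instead of the metric gives the conjecture of Kojima, Mizushima and Tan \cite{KMT}, \cite{SY}, which we do not discuss. When the metric is prescribed, the combinatorics of the surface is unknown, and the surface can cease to be polyhedral.

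The closest earlier work is by Lam and Lutz \cite{LL}. They study the space $\cP(h)$ of ideal polyhedral surfaces with metric $h$. For tori they prove that $\cP(h)$ has a $C^1$ embedding in Teichm\"uller space, which becomes a bijection once degenerate surfaces are added. For $g\geq 2$, Schlenker \cite{Sch25}, following Bonsante and Wolf \cite{BW}, proved infinitesimal rigidity with the whole projective structure fixed. To our knowledge, for $g\geq 2$ and $n\geq1$ even the local injectivity of the map from $\cP(h)$ to Teichm\"uller space does not appear in the literature.

Theorem \ref{main} answers the problem for all $g\geq2$ and $n\geq1$. A realisation always exists, and its projective structure is unique. The points $D$ are unique too, unless the dome contains what we call an annular block. This never happens for a polyhedral dome, nor for any dome if $h$ avoids a countable union of hypersurfaces. In the remaining case uniqueness of $D$ can fail (Example \ref{fin}).

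One step of our proof is in the spirit of Teleman's generalisation \cite{Te} of Bryant's correspondence \cite{Br}. There a null holomorphic curve in a complex Lie group is projected along an arbitrary real form, and the same curve serves for different real forms. A tangent vector $\phi$ to the space of projective structures on $X$ defines a null holomorphic curve in the additive group $\mathrm{sl}(2,\C)$, and each face of the dome defines a real form. Over each face we project the curve along the real form of that face, and across each edge we let the real form rotate. Stokes' formula then shows that a Hermitian form $Q$, built from the Weil--Petersson form, is negative on $\phi$. With a single real form this is the classical Eichler--Shimura argument, used by Faltings for real projective structures \cite{Fa}.

On motions of the vertices $Q$ is positive. On the sphere this is due to David and Eynard \cite{DE}, and it is related to Rivin's concavity of the volume \cite{Ri2}. In higher genus we prove it by deleting vertices in a tower of finite covers. Together the two signs fix the sign of the Jacobian of $(P,D)\mapsto(X,h)$, so that realisations can be counted by a degree.

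Section \ref{prelim} describes domes. Section \ref{form} introduces $Q$ and proves the two inequalities. Section \ref{mainsec} contains the main theorem, its corollary and its proof, and section \ref{examples} gives examples.

\section{Preliminaries and notations}\label{prelim}

\subsection{Projective structures, hyperbolic ends and domes}

Let $\cT_g$, $\cT_{g,n}$ be the Teichm\"uller spaces of $S$ and $(S,V)$, and $\cP_g$ the space of projective structures on $S$. Marked pairs $u=(P,D)$ form the connected complex manifold
$$\cP_{g,n}=\cP_g\times_{\cT_g}\cT_{g,n}$$
of complex dimension $6g-6+n$. We write $\pi(u)\in\cT_g$ for the conformal structure of $P$, $f:\tilde P\to\CP$ for a developing map and $\rho$ for its holonomy. The points of $D$ and of its preimage $\tilde D$ are called \emph{vertices}.

Let $Y=P\setminus D$. A \emph{round disc} is an open set $\Delta\subset\tilde Y$ which develops injectively onto a disc of $\CP$. It has a hyperbolic metric $\mu_\Delta$ and bounds an open half-space of $\HH^3$. Gluing these half-spaces whenever the discs meet, and dividing by $\pi_1(Y)$, gives the \emph{hyperbolic end} $E(Y)$. A boundary point of the developed disc is \emph{ideal} if the inverse of the developing map does not extend to it. The \emph{core} of a maximal round disc is the $\mu_\Delta$-convex hull of its ideal points.

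We use the following results of Thurston and Kulkarni--Pinkall; see \cite{KP}, \cite[section 4]{Du} and, for punctured surfaces, \cite[section 3]{SY}.

\begin{thm}\label{TKP}
\begin{enumerate}
\item Each $y\in\tilde Y$ lies in the core of a unique maximal disc $\Delta_y$. The Thurston metric $\mu(y):=\mu_{\Delta_y}(y)$ satisfies $\mu\leq\mu_\Delta$ on every round disc $\Delta$.
\item The metric completion of $E(Y)$ adds a complete hyperbolic surface $\Sigma$ homeomorphic to $Y$, the dome. It is bent along a measured lamination, whose leaves and flat pieces are the orthogonal projections of the cores. The nearest point retraction $E(Y)\to\Sigma$ is a $1$-Lipschitz homotopy equivalence.
\item $Y$ is obtained by grafting $\Sigma$ along this lamination, and this is the only presentation of $Y$ as a grafting.
\item For $D=\emptyset$, the metric $m(P)$ and the lamination $\lambda(P)$ of the dome define a homeomorphism $\cP_g\to\cT_g\times\ML$, where $\ML\simeq\R^{6g-6}$ is the space of measured laminations on $S$.
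\end{enumerate}
\end{thm}

Grafting replaces a leaf of weight $\theta>0$ by a \emph{lune} $\{0\leq\Im w\leq\theta\}$ with projective coordinate $e^w$, on which $\mu=|dw|$. We write $\gr_\lambda m$ for the conformal structure of the projective surface with coordinates $(m,\lambda)$. By Theorem \ref{DW} and invariance of domain,
\begin{equation}\label{DWeq}
(m,\lambda)\mapsto(m,\gr_\lambda m)\ \hbox{ is a homeomorphism }\ \cT_g\times\ML\to\cT_g\times\cT_g .
\end{equation}

\subsection{Edges and blocks}

Let $j\in\tilde D$ and normalise $f(j)=\infty$. The map $f$ is injective on the union of the round discs of $\tilde P$ which meet $\tilde D$ exactly in $j$. Let $K_j\subset\C$ be the complement of the image.

\begin{lm}\label{edges}
\begin{enumerate}
\item $K_j$ is a convex polygon or a segment. The end of $\Sigma$ at $j$ is a cusp, namely the vertical cylinder over $\partial K_j$. The leaves ending there correspond to the corners of $K_j$, and their weights are the exterior angles.
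\item Such a leaf joins two vertices. It will be called an \emph{edge}.
\item Let $u_\nu\to u$. For large $\nu$, each edge of $u$ is isotopic to an edge of $u_\nu$. We have $K_j(u_\nu)\to K_j(u)$, and the normal cones at the corresponding corners converge. The total weight of the other edges of $u_\nu$ tends to $0$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) $K_j$ is an intersection of closed Euclidean discs. It has more than one point, because $\tilde P$ is conformally a disc. Let $s$ be the inverse branch of $f$ on $\CP\setminus K_j$. If $s$ could be continued in $\tilde P\setminus\tilde D$ across an extreme point of $K_j$, it would extend to the complement of a smaller compact convex set. This is impossible, since that complement is a union of discs containing $\infty$.

Hence an outer half-plane of a supporting line $L$ is a maximal disc. Its ideal points lie in $(L\cap K_j)\cup\{\infty\}$ and include $\infty$ and the ends of $L\cap K_j$. The cores of these discs cover a punctured neighbourhood of $\infty$, which projects to the vertical cylinder over $\partial K_j$. So every end of $\Sigma$ is a cusp. A geodesic lamination on a surface of finite area has finitely many leaves ending in cusps \cite[I.4.2.8]{CEG}, so $K_j$ has finitely many extreme points.

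(2) The transverse measure is locally finite, so a leaf of positive weight cannot accumulate in $\Sigma$.

(3) Choose developing maps $f_\nu\to f$ on $\tilde S$, with the vertices at $\tilde V$ and $f_\nu(j)=\infty$. Compact round discs persist under small deformations. So $K_j(u_\nu)$ eventually lies in any given neighbourhood of $K_j(u)$.

Let $p=f(k)$ be the corner given by an edge $jk$. Let $\Lambda$ be a real linear form whose maximum on $K_j(u)$ is attained only at $p$. The ray from $p$ in the direction $\nabla\Lambda$ lifts to a compact arc from $k$ to $j$. This arc has a neighbourhood $O$, without other vertices, on which $f$ and $f_\nu$ are injective for large $\nu$.

The maximum of $\Lambda$ on $K_j(u_\nu)$ is at least $\Lambda(f_\nu(k))$. Otherwise the branch $s_\nu$, followed along a ray from $\infty$ to $f_\nu(k)$, would take the value $k$. So any corner at which the maximum is attained is close to $p$. Its edge runs in $O$, hence ends at $k$. Thus the normal cone at $f_\nu(k)$ eventually contains any given direction interior to the normal cone at $p$. The claims follow, because the exterior angles add up to $2\pi$.
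\end{proof}

Let $\bh(u)\in\cT_{g,n}$ be the metric of the dome. We will study
$$\Psi:=(\pi,\bh):\cP_{g,n}\to\cT_g\times\cT_{g,n},$$
a map between manifolds of the same dimension. Its fibres are the sets of realisations.

Suppose $n\geq 1$ and cut $\Sigma$ along its edges. Every cusp receives an edge. So each component is either an ideal polygon or a surface whose ends are \emph{crowns}, a crown being the annulus between a closed geodesic and a cyclic chain of edges. A leaf meeting the interior of a polygon or of a crown would have to end in a cusp. Therefore polygons and crowns are flat.

\begin{dt}
A \emph{block} $B$ consists of a connected component of the graph of edges, together with the adjacent polygons and crowns. We denote by $S_B$ the compact projective surface formed by the corresponding parts of cores, lunes and vertices. The block is \emph{annular} if $S_B$ is an annulus. We call $u$ \emph{polyhedral} if there are no crowns, and we denote by $\cU\subset\cP_{g,n}$ the set of polyhedral pairs.
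\end{dt}

A polyhedral pair has one block, and $S_B=P$. By Theorem \ref{TKP} (3), polyhedral pairs are the same as equivariant, locally convex ideal polyhedral surfaces in $\HH^3$ whose vertex links are convex polygons.

Since crowns are flat, the holonomy of a boundary curve of $S_B$ is conjugate to $z\mapsto e^\ell z$, where $\ell>0$ is the length of the closed geodesic. The curve then develops onto a ray from $0$ to $\infty$. In particular $S_B$ is never a disc.

\begin{lm}\label{blocks}
\begin{enumerate}
\item $\cU$ is open, and its complement has measure zero.
\item If a non-zero M\"obius vector field is invariant under the holonomy of $S_B$, or if $K_j$ is a segment for some vertex $j$ of $B$, then $B$ is annular.
\item If $B$ is annular, then $S_B$ is the quotient of a lune by $z\mapsto e^\ell z$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Openness follows from Lemma \ref{edges} (3). If $u\notin\cU$, then $\operatorname{tr}^2\rho(\gamma)$ is real for some $\gamma\neq1$ in $\pi_1(S)$. Each of these countably many functions is holomorphic and non-constant on $\cP_{g,n}$.

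(2) The field pulls back to a holomorphic vector field on $S_B$. Along a boundary curve it is a multiple of $z\partial_z$, so it makes a constant angle with the curve. By the Poincar\'e--Hopf theorem, its number of zeros is $\chi(S_B)$. Since $g\geq2$ and $S_B$ is not a disc, $S_B$ is an annulus and there are no zeros.

If $K_j$ is a segment, then $j$ has two edges, of weight $\pi$, and so do its neighbours. The graph of $B$ is then a cycle, so $\chi(S_B)\geq0$, and we conclude as before.

(3) As in (2), $z\partial_z$ has no zeros on $S_B$. So $|dz/z|$ makes $S_B$ a flat cylinder with geodesic boundary.
\end{proof}

\subsection{M\"obius vector fields and real forms}\label{realforms}

We identify $\g=\mathrm{sl}(2,\C)$ with the space of vector fields $M(\zeta)\partial_\zeta$, where $M$ is a polynomial of degree at most $2$. The expression
$$\langle M,N\rangle:=M'N'-MN''-M''N$$
does not depend on $\zeta$, and defines an invariant symmetric bilinear form. It satisfies
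\begin{equation}\label{eval}
\langle(\zeta-z)^2,N\rangle=-2N(z).
\end{equation}
The reflection in the boundary of a disc $\Delta$ induces an anti-linear involution $\sigma_\Delta$ of $\g$. Its fixed space is a real form $\mathfrak h_\Delta\simeq\mathrm{sl}(2,\R)$.

\section{The Hermitian form associated with a convex triangulation}\label{form}

\subsection{The form $Q$. First properties}

Let $R$ be a compact, connected, oriented surface. Collapse each boundary component to a point, called an \emph{outer} vertex. Let $\tau$ be a triangulation of the resulting closed surface, with loops and multiple edges allowed. Its other vertices are called \emph{inner}.

Lift $\tau$ using the universal cover of $R$. Let $j\mapsto z_j\in\CP$ be a map on the lifted vertices which is equivariant under a representation of $\pi_1(R)$ and takes different values at the two ends of each edge. An edge $e=jk$, with positively oriented adjacent triangles $(j,k,l)$ and $(k,j,l')$, has the cross ratio
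$$c_e:=-\frac{(z_k-z_{l'})(z_j-z_l)}{(z_k-z_l)(z_j-z_{l'})}.$$

\begin{dt}
These data form a \emph{convex triangulation} if $c_e=|c_e|e^{\I\theta_e}$ with angles $\theta_e\geq0$ which add up to $2\pi$ at each inner vertex and vanish on the edges meeting an outer vertex.
\end{dt}

For each inner vertex $j$ choose, equivariantly, a M\"obius coordinate $w_j$ with $w_j(z_j)=\infty$. Let $k_s$ be the neighbours of $j$ in positive cyclic order, and put $q_s=w_j(z_{k_s})$, $\delta_s=q_{s+1}-q_s$. Then
\begin{equation}\label{link}
c_{jk_s}=\delta_{s-1}/\delta_s .
\end{equation}
So the $q_s$ run clockwise around a convex polygon $K_j$, the \emph{link} of $j$, with exterior angles $\theta_{jk_s}$. These angles are at most $\pi$, since otherwise the polygon could not close.

We call $j$ \emph{thin} if $K_j$ is a segment, and \emph{thick} otherwise. An edge with $\theta_e>0$ is \emph{true}, and its ends are \emph{true neighbours}. We call $\tau$ \emph{good} if there is no loop at an inner vertex and each thick vertex has pairwise distinct inner neighbours. These conditions hold in the universal cover. Since $\pi_1(R)$ is residually finite, $\tau$ has a good finite cover.

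A block $B$ gives a convex triangulation with $R=S_B$, whose links are the sets $K_j$ of Lemma \ref{edges}. To obtain it, add diagonals in the polygons, and in each crown add the geodesics which start at the spikes and spiral in a fixed direction to the closed geodesic. The outer vertices are sent to the corresponding fixed points of the boundary holonomy. The numbers $\log|c_e|$ are the shear coordinates of the metric of the block.

For complex functions $a$, $a'$ on the edges put
$$\omega(a,a'):=\sum_{(1,2,3)}\ \sum_{\rm cyclic}(a_{12}a'_{23}-a_{23}a'_{12}),$$
where the first sum is over the positively oriented triangles. Define
\begin{equation}\label{Qdef}
Q(a):=\frac1{2\I}\omega(\bar a,a)=\omega(\Re a,\Im a)=\sum_{(1,2,3)}\ \sum_{\rm cyclic}\Im(\bar a_{12}a_{23}).
\end{equation}
Collecting terms gives
\begin{equation}\label{collect}
\omega(a,a')=\sum_{e=jk}(a_{jl}-a_{kl}+a_{kl'}-a_{jl'})\,a'_e .
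\end{equation}
In particular the functions $a_{jk}=b_j+b_k$ lie in the kernel of $\omega$.

We say that $a$ \emph{represents} a first order deformation of the points $z_j$ if
$$a_{jk}=\frac d{dt}\log\det(\psi_j,\psi_k)$$
for some lifts $\psi_j(t)\in\C^2$ of $z_j(t)$. The bracket in \eqref{collect} is then $\dot c_e/c_e$.

A \emph{motion} $\xi$ is an equivariant family of tangent vectors at the points $z_j$ which vanishes at the outer vertices. At an inner vertex write $\xi_j=\epsilon_j\,\partial/\partial(1/w_j)$ and put $p_{jk}:=-\epsilon_jw_j(z_k)$. At an outer vertex put $p_{jk}:=0$. Using $\psi_j=(1,t\epsilon_j)$ in the coordinate $w_j$, we see that $\xi$ is represented by
$$a^\xi_{jk}:=p_{jk}+p_{kj}.$$
We write $Q(\xi)$, or $Q_\tau(\xi)$, for $Q(a^\xi)$.

For an edge $e=jk$ between inner vertices, let $t_{jk}$ be the unit vector along the side of $K_j$ which leaves $w_j(z_k)$. The function $|w_j-w_j(z_k)|\,|w_k-w_k(z_j)|$ is a constant $\kappa_e$. Evaluating at $z_l$ shows that $\kappa_e$ is at most the product of the perimeters of $K_j$ and $K_k$.

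\begin{lm}\label{first}
\begin{enumerate}
\item If $a$ represents a deformation and $\xi$ is a motion, then $\omega(a,a^\xi)=0$.
\item Summing over the inner vertices and the edges between them,
\begin{equation}\label{explicit}
Q(\xi)=2\sum_j|\epsilon_j|^2\Area(K_j)+2\sum_{e=jk}\kappa_e\sin\theta_e\,\Re\big(\overline{\epsilon_jt_{jk}}\,\epsilon_kt_{kj}\big).
\end{equation}
\end{enumerate}
\end{lm}

\begin{proof}
(1) By \eqref{link} and \eqref{collect}, the vertex $j$ contributes $-\epsilon_j$ times
$$\sum_s\Big(\frac{\dot\delta_{s-1}}{\delta_{s-1}}-\frac{\dot\delta_s}{\delta_s}\Big)q_s=\sum_s\dot\delta_s=0 .$$

(2) In a finite cover both sides are multiplied by the degree, so we may assume that $\tau$ is good. Write $a^\xi=\sum_j a^j$, where $a^j_{jk}=p_{jk}$ and $a^j$ vanishes on the edges not meeting $j$. Since links run clockwise,
$$Q(a^j)=|\epsilon_j|^2\sum_s\Im(\bar q_{s+1}q_s)=2|\epsilon_j|^2\Area(K_j).$$
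The two triangles adjacent to $e=jk$ contribute to $\omega(\bar a^j,a^k)$ the amount
$$\overline{(p_{jl}-p_{jk})}\,(p_{kj}-p_{kl})-\overline{(p_{jk}-p_{jl'})}\,(p_{kl'}-p_{kj}).$$
By \eqref{link} this equals
$$(c_e-\bar c_e)\,\overline{(p_{jl}-p_{jk})}\,(p_{kl'}-p_{kj})=2\I\,\kappa_e\sin\theta_e\,\overline{\epsilon_jt_{jk}}\,\epsilon_kt_{kj}.$$
Summing over ordered pairs $(j,k)$ gives \eqref{explicit}.
\end{proof}

\subsection{Motions of the vertices}

\begin{lm}\label{delete}
Let $j$ be a thick vertex of a convex triangulation $\tau$, without loops and with pairwise distinct inner neighbours. The star of $j$ can be retriangulated without $j$ so that the following hold.
\begin{enumerate}
\item The new triangulation $\tau'$ is convex. No perimeter of a link increases, and thin vertices stay thin.
\item The true edges not meeting $j$ stay true, and consecutive corners of $K_j$ are joined by true edges.
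\item $Q_\tau(\xi)\geq Q_{\tau'}(\xi)$ for every motion $\xi$. In case of equality, $\xi$ agrees with a M\"obius field at $j$ and its true neighbours.
\end{enumerate}
\end{lm}

\begin{proof}
First flip, one at a time, the edges at $j$ with $\theta_e=0$. Each flip involves four concyclic points. It creates an edge of angle $0$, and it changes neither the other angles nor the links, regarded as curves. After these flips the $q_s$ are the corners of a strictly convex polygon.

Triangulate this polygon so that, for each diagonal, the two opposite angles satisfy $\alpha+\beta\geq\pi$. The farthest point Delaunay triangulation has this property. This defines $\tau'$.

By the formula for $c_e$, a diagonal gets the angle $\alpha+\beta-\pi\geq0$. The angle of a side of the polygon increases by the opposite angle $\alpha>0$ of the adjacent new triangle. This proves (2).

Suppose that $r$ new triangles meet at a corner $k$. The total angle gained at $k$ is
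$$r\pi-(\pi-\theta_{jk})-(r-1)\pi=\theta_{jk},$$
which is the angle lost with the edge $jk$. So $\tau'$ is convex. In $K_k$, two sides with turning angle $\theta_{jk}\in(0,\pi)$ are replaced by a path with the same ends, whose directions lie between those of the two sides. This path is not longer. The other links do not change, and the corners $k$ were thick. This proves (1).

As a $2$-chain, $\tau-\tau'$ is a sum of boundaries of tetrahedra with apex $j$: one for each flip, and one for each new triangle. So $Q_\tau-Q_{\tau'}$ is the sum of the values of $Q$ on these triangulated spheres. On each of them we may subtract from $\xi$ the M\"obius field which agrees with it on the base, because this changes $a^\xi$ by an element of the kernel. Then only the apex moves, with some coefficient $\epsilon$. As in Lemma \ref{first}, the value of $Q$ is $2|\epsilon|^2$ times the area of the base in the coordinate $w_j$.

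This area is zero for a flip and positive for a new triangle, which gives the inequality. In case of equality, $\epsilon=0$ for all new triangles. Adjacent tetrahedra share three points, so their M\"obius fields coincide.
\end{proof}

\begin{pr}\label{positive}
For every convex triangulation and every motion, $Q(\xi)\geq0$.

Suppose that all inner vertices are thick, and that in the universal cover the true edges connect them. If $Q(\xi)=0$, then $\xi$ agrees at the inner vertices with one M\"obius field, which is invariant under the holonomy.
\end{pr}

\begin{proof}
Let $E_0$ be the number of edges of $\tau$, and $L$ the maximum of $|\epsilon_j|$ times the perimeter of $K_j$. We repeat the following operation: pass to a good finite cover, choose a largest set of pairwise non-adjacent thick vertices, and delete them using Lemma \ref{delete}. Deleting one of them does not affect the stars of the others.

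At any stage we have a convex triangulation $\tau^*$ of a cover of some degree $d$. It has at most $E_0d$ edges, and we write $\nu d$ for its number of thick vertices. An edge with $\sin\theta_e\neq0$ has two thick ends, so $\sum_e\sin\theta_e\leq\pi\nu d$. Lemma \ref{delete} and \eqref{explicit} give
$$Q_\tau(\xi)\geq\frac1d\,Q_{\tau^*}(\xi)\geq-2\pi L^2\nu .$$
If $\nu>0$, at least half of the thick vertices have valence at most $4E_0/\nu$. Choosing among them greedily, we see that the next operation decreases $\nu$ by at least $\nu^2/(2\nu+8E_0)$. Hence $\nu\to0$, and $Q_\tau(\xi)\geq0$.

Now let $Q_\tau(\xi)=0$. Delete a single thick vertex $j$ in a good cover. By the first part $Q_{\tau'}(\xi)=0$, and equality holds in Lemma \ref{delete} (3). So $\xi$ agrees with a M\"obius field $M_j$ at $j$ and its true neighbours. This argument applies to any convex triangulation on which $Q(\xi)$ vanishes, in particular to $\tau'$.

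Let $k$ be a true neighbour of $j$, and $k_\pm$ the corners of $K_j$ adjacent to it. The true neighbours of $k$ in $\tau'$ include $k_\pm$, and all its true neighbours in $\tau$ except $j$. If $k$ is thin in $\tau'$, it has no true neighbours other than $k_\pm$. If $k$ is thick in $\tau'$, its M\"obius field for $\tau'$ agrees with $M_j$ at $k$ and $k_\pm$, so it equals $M_j$.

In both cases $M_j$ agrees with $\xi$ at $k$ and at all its true neighbours in $\tau$. Thus $M_k=M_j$. By connectedness there is a single field, and it is invariant because $\xi$ is equivariant.
\end{proof}

Together with Lemma \ref{blocks} (2) this gives

\begin{co}\label{definite}
On a block which is not annular, $Q$ is positive definite on motions.
\end{co}

\subsection{The null curve associated with a quadratic differential}

Let $u=(P,D)\in\cU$, $X=\pi(u)$, and let $\tau$ be a triangulation of the block. Let $\phi$ be a holomorphic quadratic differential on $X$. We deform $P$ to $P+t\phi$, with developing maps $f_t$, keeping $D\subset X$ fixed.

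The derivative of $f_t$ defines a holomorphic vector field $v$ on $\tilde X$, with $v'''=\phi$ in any projective coordinate $z$. Take the lifts $\psi=(f_t,1)/\sqrt{f_t'}$, differentiating along an invariant choice of tangent vectors at the vertices. They are equivariant up to sign, so the deformation is represented by
\begin{equation}\label{aphi}
a^\phi_{jk}:=\frac{v(z_j)-v(z_k)}{z_j-z_k}-\frac{v'(z_j)+v'(z_k)}2 .
\end{equation}
This does not depend on $z$, and does not change if a M\"obius field is added to $v$.

Let $F(z)\in\g$ be the M\"obius field with the same $2$-jet as $v$ at $z$. Then
$$dF=\tfrac12\,\phi(z)\,(\zeta-z)^2\,dz ,$$
so by \eqref{eval} the map $F:\tilde X\to\g$ is a null holomorphic curve. If $\Delta$ is the upper half-plane and $dA$ is the Euclidean area element, then \eqref{eval} gives
\begin{equation}\label{area}
\Im\langle\sigma_\Delta dF\wedge dF\rangle=4(\Im z)^2|\phi|^2\,dA=4|\phi|^2\mu_\Delta^{-2}\,dA .
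\end{equation}
Up to a constant, this is the area form of the projection of $F$ to $\g/\mathfrak h_\Delta$. That projection is the space-like conformal map which the correspondence of \cite{Te}, for the additive group $\g$, assigns to $F$ and the real form $\mathfrak h_\Delta$.

\begin{pr}\label{negative}
$\displaystyle Q(a^\phi)\leq-\frac13\int_{X}|\phi|^2\mu^{-2}\,dA$.
\end{pr}

\begin{proof}
The surface $X\setminus D$ is a union of ideal triangles and lunes. For an edge $e$, let $M_e$ be the M\"obius field such that $v-M_e$ vanishes at the two ends of $e$ and has the same derivative at both.

\emph{The triangles.} Let $T=(1,2,3)$ be an ideal triangle in the disc $\Delta$, and $\sigma=\sigma_\Delta$. For a side $e$, with the boundary orientation, put
$$J_{e,T}:=\Im\int_e\langle\sigma(F-M_e),dF\rangle .$$
This does not change if a M\"obius field is added to $v$. So we may assume that $v$ vanishes at the three vertices. Put $b_j=v'(z_j)$. For $e=jk$ let
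$$H_e=\frac{(\zeta-z_j)(\zeta-z_k)}{z_j-z_k}\in\mathfrak h_\Delta .$$
Then $M_e=\frac12(b_j-b_k)H_e$, $\langle H_e,F(z_j)\rangle=b_j$ and $\langle H_e,F(z_k)\rangle=-b_k$. Hence
$$\Im\int_e\langle\sigma M_e,dF\rangle=-\Im(\bar b_jb_k).$$
On the other hand $a^\phi_{jk}=-\frac12(b_j+b_k)$. So the contribution of $T$ to \eqref{Qdef} is $Q_T=\frac14\sum_{\rm cyclic}\Im(\bar b_1b_2)$. Stokes' formula for $\langle\sigma F,dF\rangle$, together with \eqref{area}, gives
\begin{equation}\label{triangle}
4Q_T=\sum_{e\subset\partial T}J_{e,T}-4\int_T|\phi|^2\mu^{-2}\,dA .
\end{equation}

\emph{The lunes.} Write the lune of $e$ as $z=e^w$, $0\leq\Im w\leq\theta_e$, and write $v-M_e=q(w)\partial_w$. The function $q$ is holomorphic in $z$ near $0$, and in $1/z$ near $\infty$. So $q$ is bounded, and its derivatives decay like $e^{-|\Re w|}$. We have $\phi\,dz^2=(q'''-q')\,dw^2$ and
$$F-M_e=\frac z2(q''-q')+(q-q'')\,\zeta+\frac{q'+q''}{2z}\,\zeta^2 .$$

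Let $\gamma_t$ be the ray $\Im w=t$, oriented from $0$ to $\infty$. It is a geodesic of the half-plane whose reflection is $\zeta\mapsto-e^{2\I t}\bar\zeta$. Let $\sigma_t$ be the corresponding involution. It sends $A_0+A_1\zeta+A_2\zeta^2$ to $-e^{2\I t}\bar A_0+\bar A_1\zeta-e^{-2\I t}\bar A_2\zeta^2$. Therefore, for $z\in\gamma_t$, the value of $\sigma_t(F-M_e)$ at $\zeta=z$ is $z(\bar q-2\bar q'')$. By \eqref{eval} and an integration by parts,
\begin{align*}
J(t):=\Im\int_{\gamma_t}\langle\sigma_t(F-M_e),dF\rangle&=\Im\int_{\gamma_t}(2\bar q''-\bar q)(q'''-q')\,dw\\
&=\Im\int_{\gamma_t}\big(\bar q\,dq+3\bar q'\,dq'+2\bar q''\,dq''\big).
\end{align*}
One adjacent triangle $T$ lies to the left of $\gamma_{\theta_e}$, and the other, $T'$, to the right of $\gamma_0$. By Stokes' formula on the strip,
$$J_{e,T}+J_{e,T'}=J(\theta_e)-J(0)=-2\iint\big(|q'|^2+3|q''|^2+2|q'''|^2\big)\,dA_w .$$
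Since $|q'''-q'|^2\leq\frac32(|q'|^2+2|q'''|^2)$ and $\mu=|dw|$, this is at most $-\frac43$ times the integral of $|\phi|^2\mu^{-2}dA$ over the lune. Summing \eqref{triangle} over all triangles proves the claim.
\end{proof}

\subsection{The almost complex structure $\cJ$. The sign of the Jacobian}

The tangent space to the fibre of $\pi$ at $(P,D)$ consists of pairs $(\phi,\xi)$ of a quadratic differential and a motion. On these spaces we define
$$\cJ(\phi,\xi):=(\I\phi,-\I\xi).$$

The numbers $|\det(\psi_j,\psi_k)|$ are the lambda lengths of a polyhedral dome. By Penner's formula \cite{Pe}, the form $\omega$, applied to variations of the logarithms of the lambda lengths, is a non-zero multiple of the Weil--Petersson symplectic form of $\cT_{g,n}$. The multiple does not depend on the triangulation. We denote this symplectic form by $\Omega$.

\begin{pr}\label{tame}
The map $\Psi$ is $C^1$ on $\cU$. For every non-zero $\eta=(\phi,\xi)$ at a point of $\cU$,
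\begin{equation}\label{taming}
\Omega\big(d\bh(\eta),d\bh(\cJ\eta)\big)=Q(\xi)-Q(a^\phi)>0 .
\end{equation}
Consequently $\Psi|_\cU$ is a local diffeomorphism, and its Jacobian has the same sign on all of $\cU$.
\end{pr}

\begin{proof}
Let $u\in\cU$. Each of the finitely many triangulations $\tau$ of its block defines a real analytic map $\bh_\tau$ near $u$, given by the shear coordinates $\log|c_e|$. By Lemma \ref{edges} (3), at every nearby point some such $\tau$ is convex, and then $\bh=\bh_\tau$ at that point.

If two of them are convex at the same point, they differ by flips of edges of angle $0$. Under such a flip the determinants obey the Pl\"ucker relation, and the lambda lengths obey the Ptolemy relation. These agree to first order, because $|A+A'|$ and $|A|+|A'|$ do so where $A/A'>0$. So the two maps have the same $1$-jet there, and $\bh$ is $C^1$.

Put $\alpha=a^\phi$ and $\beta=a^\xi$. The left side of \eqref{taming} is
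$$\omega(\Re\alpha+\Re\beta,\Im\beta-\Im\alpha)=Q(\beta)-Q(\alpha)+\Im\omega(\alpha,\beta).$$
The last term vanishes by Lemma \ref{first} (1). The inequality follows from Corollary \ref{definite} and Proposition \ref{negative}.

So $\bh^*\Omega$ tames $\cJ$ on the fibres of $\pi$. It is therefore non-degenerate there, and it defines the same orientation as $\cJ$. Since $\cJ$ is continuous on the whole of $\cP_{g,n}$, the sign of the Jacobian is constant.
\end{proof}

\section{The main theorem}\label{mainsec}

\subsection{The statement of the main theorem and its corollary}

\begin{thm}\label{main}
Let $g\geq2$, $n\geq1$, and let $(X,h)\in\cT_g\times\cT_{g,n}$.
\begin{enumerate}
\item The realisations of $(X,h)$ form a non-empty, compact, connected set.
\item They all have the same projective structure, which depends continuously on $(X,h)$.
\item If a realisation has no annular block, in particular if it is polyhedral, then it is the only realisation.
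\item $\Psi$ maps $\cU$ by a $C^1$ diffeomorphism onto an open subset of full measure of $\cT_g\times\cT_{g,n}$.
\end{enumerate}
\end{thm}

Put $\cP(h)=\bh^{-1}(h)\cap\cU$. Call $h$ \emph{exceptional} if it has two disjoint simple closed geodesics of equal length which are homotopic in $S$. The lengths of disjoint geodesics are independent Fenchel--Nielsen coordinates, so the exceptional metrics form a countable union of hypersurfaces.

\begin{co}\label{coro}
\begin{enumerate}
\item For every $h$, $\cP(h)$ is a non-empty $C^1$ manifold, and $\pi:\cP(h)\to\cT_g$ is an open $C^1$ embedding.
\item If $h$ is not exceptional, then $\pi:\bh^{-1}(h)\to\cT_g$ is a homeomorphism.
\item For almost every $h$, $\bh^{-1}(h)$ is the closure of $\cP(h)$.
\end{enumerate}
\end{co}

\begin{proof}
(1) follows from Theorems \ref{main} (4) and \ref{Fuchs}. The two boundary geodesics of an annular block are distinct, because $S$ is not a torus, and they have the same length. So in (2) the map is bijective, and it is proper by Proposition \ref{degree} below. Finally, (3) follows from (2), Theorem \ref{main} (4) and Fubini's theorem.
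\end{proof}

\subsection{The proof of the main theorem}

We first control $\Psi$ near the pairs which are not polyhedral. For this we use the osculating M\"obius map of two projective structures. When they have the same conformal structure, this map is Bryant's null curve in $\mathrm{PSL}(2,\C)$; see \cite{Lam} for this point of view.

\begin{pr}\label{Lip}
The map $\bh$ is locally Lipschitz on $\cP_{g,n}$.
\end{pr}

\begin{proof}
Let $N$ be a small closed coordinate ball. Choose developing maps $f_u:\tilde S\to\CP$ depending smoothly on $u\in N$, with the vertices at $\tilde V$. Let $u,u'\in N$ and $\varepsilon=|u-u'|$. Below, $C$ denotes constants independent of $u$ and $u'$.

For $y\in\tilde S$, let $G(y)$ be the M\"obius transformation which has the same value, and the same derivatives $\partial_z$ and $\partial_z^2$, as $f_{u'}\circ f_u^{-1}$ at $f_u(y)$. Then
$$G(\gamma y)=\rho_{u'}(\gamma)\,G(y)\,\rho_u(\gamma)^{-1}.$$
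The $\g$-valued form $\Xi=G^{-1}dG$ vanishes when $u=u'$. So it is $O(\varepsilon)$ in a finite projective atlas of $S$.

\emph{Step 1: round discs move by $O(\varepsilon)$.} Identify a round disc $\Delta$ of $u$ with $\{|z|<1\}$. By the Schwarz lemma there is a uniform $c>0$ such that $\{|\zeta-z|<2c(1-|z|)\}$ lies in a chart of the atlas. By Koebe's theorem the change of coordinate has bounded distortion on the disc of half this radius. So $|\Xi_z(\zeta)|\leq C\varepsilon|dz|$ on that disc. Since $\Xi_z$ is quadratic in $\zeta$, it follows that
$$|\Xi_z(\zeta)|\leq C_1\varepsilon|dz|\qquad\hbox{for }|\zeta-z|\leq2(1-|z|),$$
with $C_1$ independent of $\Delta$. Shrinking $N$, we may assume that $C_1\varepsilon<1/4$.

Put $\zeta(t)=G(tz)^{-1}G(z)z$, so that $\zeta(1)=z$. As long as $|\zeta(t)-tz|\leq2(1-t|z|)$, we have $|\zeta'|\leq C_1\varepsilon|z|$. Going backwards from $t=1$, this gives $|\zeta(t)-tz|\leq2(1-t)|z|$, so the condition is never violated. Hence
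$$W:=G(0)^{-1}f_{u'}f_u^{-1}\quad\hbox{satisfies}\quad|W(z)-z|\leq C_1\varepsilon\ \hbox{ on }\Delta .$$
The map $W$ is an orientation preserving local diffeomorphism. By a winding number argument, it takes each value of modulus less than $1-2C_1\varepsilon$ exactly once. So $\Delta':=\{|W|<1-2C_1\varepsilon\}\subset\Delta$ is a round disc of $u'$, and it contains the point $z=0$.

\emph{Step 2: comparison of lengths.} Let $u\in\cU$, and let $\gamma$ be a closed geodesic of its dome. Let $\ell$ be its length and $b$ the total weight of the edges it crosses. A fixed loop in its homotopy class has uniformly bounded $\mu$-length, by Theorem \ref{TKP} (1). This bounds both $\ell$ and $b$, because a geodesic minimises its length and its number of crossings with each edge. Lift $\gamma$ to a loop in $Y$ of $\mu$-length $\ell+b$, which crosses the lunes along arcs $\Re w=\mathrm{const}$.

For $y$ on this loop, consider the perpendicular from $f_u(y)$ to the plane bounded by $\partial\Delta_y$. Let $x_r(y)$ be its point at distance $r$ from that plane. The loop $x_r$ in $E(Y)$ has length $\ell\cosh r+b\sinh r$.

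Apply Step 1 to $\Delta_y$, centred at $y$, and choose $r$ with $e^{-r}=1-3C_1\varepsilon$. Then $G(y)x_r(y)$ lies in the half-space of $\Delta_y'$. The discs $\Delta'_y$ of nearby points meet. So we obtain a loop in the hyperbolic end of $u'$, in the class of $\gamma$.

By Step 1 at $z=0$, the Killing field $\Xi$ has norm at most $C\varepsilon\mu$ at $x_r(y)$. So the new loop has length at most $\ell+C\varepsilon(\ell+b)$. By Theorem \ref{TKP} (2),
\begin{equation}\label{lengths}
\ell_\gamma(\bh(u'))\leq\ell_\gamma(\bh(u))+C_\gamma|u-u'|\qquad(u\in\cU\cap N,\ u'\in N).
\end{equation}

Finitely many length functions embed $\cT_{g,n}$ smoothly and properly in a Euclidean space. So $\bh$ is Lipschitz on the dense set $\cU\cap N$, and has a Lipschitz extension $\bar\bh:N\to\cT_{g,n}$. By \eqref{lengths}, $\ell_\gamma(\bh(u'))\leq\ell_\gamma(\bar\bh(u'))$ for every $\gamma$. By a theorem of Thurston \cite[Theorem 3.1]{Th}, two cusped metrics related in this way are equal.
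\end{proof}

\begin{pr}\label{degree}
The map $\Psi$ is proper and has degree $\pm1$.
\end{pr}

\begin{proof}
Let $u_\nu=(P_\nu,D_\nu)$ be a sequence for which $\bh(u_\nu)$ is bounded, that is, relatively compact. We first prove:
\begin{enumerate}[(a)]
\item $m(P_\nu)$ is bounded.
\item If $P_\nu$ is bounded, then $u_\nu$ is bounded.
\end{enumerate}

For (a), the natural map $E(P\setminus D)\to E(P)$ is a local isometry. Applying it to the loops $x_r$ and letting $r\to0$, we obtain $\ell_\gamma(m(P))\leq\ell_\gamma(\bh(u))$ on $\cU$. By continuity this holds everywhere. Now use finitely many curves which fill $S$.

For (b), represent a subsequence of the $P_\nu$ by converging atlases on $S$, with each point of $D_\nu$ converging. Suppose that two of the limits coincide. Then a rescaled projective chart contains an annulus $\{\delta<|z|<1/\delta\}$, with $\delta\to0$, which is free of vertices and surrounds at least two of them.

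For small $\delta$, the point of the upper half-space at height $1$ above $3\delta e^{\I t}$ lies in the half-space of the disc with diameter $[\delta e^{\I t},e^{\I t}/\delta]$. These points form an essential, non-peripheral loop of length $6\pi\delta$ in the hyperbolic end. This contradicts the lower bound on the systole of $\bh(u_\nu)$.

So the limits are distinct, and $u_\nu=\varphi_\nu u'_\nu$ with $u'_\nu$ convergent and $\varphi_\nu$ mapping classes of $(S,V)$. The map $\bh$ is continuous and equivariant, and the mapping class group acts properly discontinuously on $\cT_{g,n}$. Hence only finitely many $\varphi_\nu$ occur. This proves (b).

Now trivialise the bundle $\cT_{g,n}\to\cT_g$, with fibre $\mathcal C$. By Theorem \ref{TKP} (4), $\cP_{g,n}$ is identified with $\ML\times\cT_g\times\mathcal C$. Let $r_t$ be a contraction of $\cT_g$, with $r_1=\mathrm{id}$ and $r_0$ constant, and put
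$$\Psi_t(\lambda,m,c):=\big(\gr_\lambda r_t(m),\ \bh(t\lambda,m,c)\big),\qquad 0\leq t\leq1 .$$
This homotopy is proper. Indeed, if its values are bounded, then $m$ is bounded by (a), then $\lambda$ by \eqref{DWeq}, and then $c$ by (b). We have $\Psi_1=\Psi$. By Theorems \ref{Fuchs} and \ref{DW}, $\Psi_0$ is a product of two continuous bijections, so it is a homeomorphism.
\end{proof}

The last preparation concerns annular blocks.

\begin{lm}\label{countable}
Fix $h\in\cT_{g,n}$. Let $u$ range over the pairs with $\bh(u)=h$ which have an annular block $B$, and let $u^-$ be obtained by forgetting the vertices of $B$. Then the metric of the dome of $u^-$ takes only countably many values.
\end{lm}

\begin{proof}
Normalise the holonomy of $S_B$ to be generated by $z\mapsto e^\ell z$. By Lemma \ref{blocks} (3) and Theorem \ref{TKP} (3), the dome of $u^-$ is obtained from that of $u$ by removing $B$ and gluing the two boundary geodesics. The gluing identifies points with equal $|z|$. In a crown, the foot of the perpendicular from a spike $j$ has $|z|=|z_j|$. So the gluing is determined by $h$, a triangulation $\tau$ of $B$, and its cross ratios.

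There are countably many choices for the position of $\tau$ in $S$, for its set of true edges, and for the marking of the new dome. Fix these. The moduli $|c_e|$ are determined by $h$, and it remains to show that the angles take finitely many values. If a vertex is thin, all true edges have angle $\pi$, and we are done.

Otherwise, consider all families $(e^{\I\theta_e})$ with $0<\theta_e<\pi$ on the true edges and $\theta_e=0$ on the others, such that each link closes up with angle sum $2\pi$. They form a semi-algebraic set. Each of them defines a convex triangulation of the annulus. The product of the $c_e$ around an outer vertex is the multiplier of the holonomy at that vertex, so it is always the same number $e^{\pm\ell}$.

Along a smooth path in this set we can therefore keep the holonomy and the outer vertices fixed. The velocity is then a motion $\xi$ with $\Re(\dot c_e/c_e)=0$. By \eqref{Qdef} and \eqref{collect}, $Q(\xi)=0$. By Proposition \ref{positive}, $\xi$ is the restriction of a multiple of $z\partial_z$, so $\dot c_e=0$. A semi-algebraic set which contains no non-constant smooth path is finite.
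\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Proposition \ref{degree} the fibres of $\Psi$ are compact and non-empty. Let $\mathcal D$ be the complement of $\cU$. By Lemma \ref{blocks} (1) and Propositions \ref{Lip} and \ref{degree}, $\Psi(\mathcal D)$ is closed and has measure zero. By Proposition \ref{tame}, all preimages of a point outside $\Psi(\mathcal D)$ have the same local degree. So such a point has exactly one preimage.

Suppose that a fibre $Z=\Psi^{-1}(y)$ is covered by two disjoint open sets $N_1$, $N_2$, both meeting it. Choose an open ball $O$ around $y$ with $\Psi^{-1}(O)\subset N_1\cup N_2$. Each restriction $N_s\cap\Psi^{-1}(O)\to O$ is proper. Its domain meets the dense set $\cU$, so its image contains a point outside $\Psi(\mathcal D)$. Its degree is therefore non-zero, and it is onto. Then every point of $O$ has two preimages, a contradiction. So $Z$ is connected.

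(4) A point of $\cU$ is isolated in its fibre by Proposition \ref{tame}, so it is the whole fibre. Thus $\Psi|_\cU$ is an injective local diffeomorphism, whose image is the complement of $\Psi(\mathcal D)$.

(3) Suppose that $u$ has no annular block, and let $u_\nu\to u$ with $u_\nu\in\cU$. Apply Lemma \ref{edges} (3) to formula \eqref{explicit}. The areas converge, and so do the terms of the edges of $u$. The sum of the other terms tends to $0$, since the $\kappa_e$ are bounded. So on motions the forms $Q$ of $u_\nu$ converge to the direct sum of the forms of the blocks of $u$. This limit is positive definite by Corollary \ref{definite}.

On a fixed disc away from the vertices, $\mu$ is uniformly bounded near $u$. So Proposition \ref{negative} gives $-Q(a^\phi)\geq c\|\phi\|^2$ with a uniform $c>0$. By \eqref{taming} and Proposition \ref{Lip}, there is $c'>0$ such that $|d\bh(\eta)|\geq c'|\eta|$ for all $\eta$ tangent to the fibres of $\pi$ at points of $\cU$ near $u$. Hence the Jacobian of $\Psi$ is bounded away from $0$ on the part of $\cU$ in some coordinate ball around $u$.

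Suppose that the fibre $Z$ through $u$ is not a point. Being connected, it meets all small spheres around $u$. So for small $\delta$ the coordinate ball contains at least $c''/\delta$ disjoint balls of radius $\delta$ centred on $Z$. Let $d=\dim_\R\cP_{g,n}$. Since $\cU$ has full measure and $\Psi|_\cU$ is injective, the images of these balls have total volume at least a constant times $\delta^{d-1}$. But $\Psi$ is locally Lipschitz, so they all lie in one ball of radius $O(\delta)$. This is a contradiction for small $\delta$.

(2) We use induction on $n$, the case $n=0$ being Theorem \ref{DW}. Let $Z$ be a fibre with more than one point. By (3), every $u\in Z$ has an annular block. By Lemma \ref{countable}, the pairs $u^-$ realise only countably many data $(X,h^-)$, each with fewer than $n$ vertices. By induction, the projective structure takes only countably many values on $Z$. Since $Z$ is connected, it takes one value.

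Finally, a proper continuous surjection between manifolds is a quotient map. So this value depends continuously on $(X,h)$.
\end{proof}

\section{Examples}\label{examples}

\begin{ex}[A pair with infinitely many realisations]\label{fin}
Let $\gamma$ be a simple closed geodesic of length $\ell$ on a closed hyperbolic surface $(S,m)$. Let $P$ be obtained by grafting along $\gamma$ with weight $t>\pi$. Its grafting annulus is the quotient of the lune $\{0\leq\Im w\leq t\}$ by $w\mapsto w+\ell$. Fix $0\leq x_1<\dots<x_n<\ell$. For $\pi/2<s<t-\pi/2$, let $D_s$ consist of the points $w=x_j+\I s$.

Each of the two half-planes $\{0<\pm(\Im w-s)<\pi\}$ is a maximal disc of $P\setminus D_s$. Its ideal points are $0$, $\infty$ and the lifts of $D_s$ on the ray $\Im w=s$, so its core covers a crown. The two crowns are separated by lunes of angle $\pi$, one between each pair of consecutive vertices.

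The dome is therefore obtained by cutting $(S,m)$ along $\gamma$ and inserting the double of a crown. It is bent by $\pi$ along the $n$ edges, and by $s-\pi/2$ and $t-s-\pi/2$ along the two copies of $\gamma$. Its metric does not depend on $s$. So the pairs $(P,D_s)$ are distinct realisations of one pair $(X,h)$. As $s$ varies, the doubled crown rotates about the closed geodesic.

Thus the hypothesis in Theorem \ref{main} (3) cannot be dropped, for any $g\geq2$ and $n\geq1$.
\end{ex}

\begin{ex}[Fuchsian surfaces]
Let $(P_0,D_0)$ be the Fuchsian pair given by Theorem \ref{Fuchs} for a cusped metric $h$, and let $X_h$ be its conformal structure. This pair is polyhedral. By Theorem \ref{main} (3), a dome with metric $h$ is Fuchsian if and only if its conformal structure at infinity is $X_h$.
\end{ex}

\begin{re}
Two finer points about $\cP(h)$ are not decided here for $g\geq2$: whether it is connected, and whether its image is dense in $\cT_g$ for every $h$. Corollary \ref{coro} gives density for almost every $h$.
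\end{re}

\end{document}
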